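\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{Bowen entropy of sets of generic points for flows with fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $(X,\phi)$ be a compact metric flow, with no restriction on its fixed points. We prove that the Bowen entropy defined by reparametrization balls agrees, on every subset of $X$, with the Bowen entropy of the time one map. In particular,
$$h_{top}^{B}(\phi,G_{\mu}(\phi))=h_{\mu}(\phi_{1})$$
for every ergodic measure $\mu$, where $G_\mu(\phi)$ is its set of generic points. Wang, Chen, Wu and Lin obtained this formula for fixed-point free flows from a Brin--Katok formula for reparametrization balls. We show that the latter formula fails for a $C^\infty$ flow with fixed points. After transposing the balls, however, the local entropies equal those of the time one map almost everywhere, for every flow and every Borel probability measure. This settles a question of Dou, Fan and Qiu: the answer is positive for fixed-point free flows and negative in general. We also extend their variational principle to all flows.
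\end{abstract}

\section{Introduction}

In what follows $(X,d)$ is a compact metric space and $\phi=(\phi_t)_{t\in\mathbb R}$ is a continuous action of $\mathbb R$ on $X$. The pair $(X,\phi)$ is called a compact metric flow, and a point is fixed if every $\phi_t$ fixes it. We write $\mathcal M(X)$ for the set of Borel probability measures on $X$, $\mathcal M_\phi(X)$ for the invariant ones and $\mathcal E_\phi(X)$ for the ergodic ones.

The entropy of a flow can be measured with two kinds of balls. The Bowen ball compares two orbits at equal times:
$$B_t(x,\epsilon,\phi)=\{y\in X:d_t(x,y)<\epsilon\},\qquad d_t(x,y)=\max_{0\le s\le t}d(\phi_sx,\phi_sy).$$
The reparametrization ball lets the orbit of the center run at any speed. Let $Rep[0,t]$ be the set of continuous injective maps $\alpha:[0,t]\to\mathbb R$ with $\alpha(0)=0$, and put
$$B(x,t,\epsilon,\phi)=\bigcup_{\alpha\in Rep[0,t]}\{y\in X: d(\phi_{\alpha(s)}x,\phi_sy)<\epsilon\text{ for all }0\le s\le t\}.$$
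Thomas \cite{Th1,Th2} introduced reparametrizations into the definition of topological entropy and proved that they do not change its value for fixed-point free flows. Sun and Vargas \cite{SV} developed a measure-theoretic counterpart.

Dou, Fan and Qiu \cite{DFQ} used reparametrization balls to define the Bowen entropy $h^B_{top}(\phi,Z)$ of a subset $Z\subset X$. For $\mu\in\mathcal M(X)$ they also defined the local entropies
\begin{align*}
\underline h_\mu(\phi,x)&=\lim_{\epsilon\to0}\liminf_{t\to\infty}-\frac1t\log\mu(B(x,t,\epsilon,\phi)),\\
\overline h_\mu(\phi,x)&=\lim_{\epsilon\to0}\limsup_{t\to\infty}-\frac1t\log\mu(B(x,t,\epsilon,\phi)),
\end{align*}
whose integrals with respect to $\mu$ are denoted by $\underline h_\mu(\phi)$ and $\overline h_\mu(\phi)$. They proved a variational principle for fixed-point free flows. As recorded in \cite{WCWL}, they asked whether
\begin{equation}\label{question}
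\underline h_\mu(\phi)=\underline h_\mu(\phi_1)\quad\text{and}\quad\overline h_\mu(\phi)=\overline h_\mu(\phi_1)\qquad\text{for all }\mu\in\mathcal M(X),
\end{equation}
where the right-hand sides are the integrated Brin--Katok local entropies of the time one map. For fixed-point free flows, these equalities were proved for ergodic $\mu$ by Ji, Chen, Wang and Zhao \cite{JCWZ}, and for invariant $\mu$ by Wang, Chen, Wu and Lin \cite{WCWL}.

Let $V_\phi(x)$ be the set of weak$^*$ limit points of $\frac1t\int_0^t\delta_{\phi_sx}\,ds$ as $t\to\infty$. The sets of generic and of quasi-generic points of $\mu\in\mathcal M_\phi(X)$ are
$$G_\mu(\phi)=\{x:V_\phi(x)=\{\mu\}\},\qquad QG_\mu(\phi)=\{x:\mu\in V_\phi(x)\}.$$
The main result of \cite{WCWL} is the following version of a theorem of Bowen \cite{Bow} for maps.

\begin{theorem}[\cite{WCWL}]\label{old}
If the compact metric flow $(X,\phi)$ has no fixed points and $\mu\in\mathcal E_\phi(X)$, then $h^B_{top}(\phi,G_\mu(\phi))=h_\mu(\phi_1)$.
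\end{theorem}

Pacifico and Sanhueza \cite{PS} later obtained the corresponding formula for all continuous flows, but for an entropy defined without reparametrizations, which they identified with $h^B_{top}(\phi_1,\cdot)$. Reparametrization balls contain Bowen balls, so their theorem bounds $h^B_{top}(\phi,G_\mu(\phi))$ only from above. The lower bounds in the works above rest on Thomas's observation that, in the absence of fixed points, a reparametrization keeping two orbits close has average speed close to $1$. This is false near a fixed point. The recent results of Pedrosa, Rego and Trilles \cite{PRT} and of Zhao and Wen \cite[Appendix A]{ZW} on such balls also exclude fixed points. (For singular flows, \cite{ZW} uses rescaled balls.)

Can reparametrizations destroy Bowen entropy when there are fixed points? Our main theorem says that they cannot, on any subset.

\begin{theorem}\label{subsets}
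For every compact metric flow $(X,\phi)$ and every $Z\subset X$,
$$h^B_{top}(\phi,Z)=h^B_{top}(\phi_1,Z).$$
\end{theorem}

This removes the hypothesis on fixed points from Theorem \ref{old}, and also from \cite[Theorem 1.2]{WCWL}. Infinite entropy is allowed.

\begin{theorem}\label{generic}
Let $(X,\phi)$ be any compact metric flow and $\mu\in\mathcal M_\phi(X)$. For every $Y\subset X$ with $\mu(Y)=1$,
$$h^B_{top}(\phi,QG_\mu(\phi))\le h_\mu(\phi_1)\le h^B_{top}(\phi,Y).$$
If $\mu$ is ergodic, then
$$h^B_{top}(\phi,G_\mu(\phi))=h^B_{top}(\phi,QG_\mu(\phi))=h_\mu(\phi_1).$$
\end{theorem}

Ergodicity cannot be dropped in general, because $G_\mu(\phi)$ may be empty. Still, Theorem \ref{subsets} transfers every known non-ergodic case. For example, Huang, Tian, Wang and Zhao \cite[Theorem A]{HTWZ} show that $h^B_{top}(\phi_1,G_\mu(\phi))\ge h_\mu(\phi_1)$ for every invariant measure on a geometric Lorenz attractor of a $C^r$-generic vector field, $r\ge2$. On these attractors, therefore, $h^B_{top}(\phi,G_\mu(\phi))=h_\mu(\phi_1)$ for all invariant $\mu$.

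For local entropies it matters which of the two orbits is reparametrized. Define the \emph{transposed ball}
$$B^*(x,t,\epsilon,\phi)=\{y\in X:x\in B(y,t,\epsilon,\phi)\},$$
and let $\underline h^*_\mu(\phi,x)$, $\overline h^*_\mu(\phi,x)$ and $h^{B*}_{top}(\phi,Z)$ be the quantities obtained by using $B^*$ in place of $B$. A Brin--Katok formula for balls of this type is proved in \cite{PRT} for ergodic measures of finite entropy of fixed-point free flows. The next theorem needs no invariance and allows fixed points.

\begin{theorem}\label{local}
Let $(X,\phi)$ be any compact metric flow and $\mu\in\mathcal M(X)$.
\begin{enumerate}[(1)]
\item For $\mu$-a.e.\ $x$,
$$\underline h^*_\mu(\phi,x)=\underline h_\mu(\phi_1,x),\qquad \overline h^*_\mu(\phi,x)=\overline h_\mu(\phi_1,x).$$
\item For $\mu$-a.e.\ $x$ whose $\omega$-limit set contains no fixed point,
$$\underline h_\mu(\phi,x)=\underline h_\mu(\phi_1,x),\qquad \overline h_\mu(\phi,x)=\overline h_\mu(\phi_1,x).$$
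\end{enumerate}
In particular, \eqref{question} holds for every fixed-point free flow.
\end{theorem}

The variational principle of \cite{DFQ} extends to all flows without change. The Billingsley type theorem of \cite{WCWL} extends once the balls are transposed.

\begin{theorem}\label{var}
Let $(X,\phi)$ be any compact metric flow.
\begin{enumerate}[(1)]
\item For every non-empty compact $K\subset X$,
$$h^B_{top}(\phi,K)=\sup\{\underline h_\mu(\phi):\mu\in\mathcal M(X),\ \mu(K)=1\}.$$
\item Let $\mu\in\mathcal M(X)$, let $E$ be a Borel set and let $0<s<\infty$. If $\underline h^*_\mu(\phi,x)\le s$ on $E$, then $h^B_{top}(\phi,E)\le s$. If $\underline h^*_\mu(\phi,x)\ge s$ on $E$ and $\mu(E)>0$, then $h^B_{top}(\phi,E)\ge s$.
\end{enumerate}
\end{theorem}

Finally, one example shows that $B$ and $B^*$ cannot be interchanged in Theorems \ref{subsets}, \ref{generic}, \ref{local}(1) or \ref{var}(2), and that the condition in Theorem \ref{local}(2) cannot be omitted.

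\begin{theorem}\label{example}
There are a $C^\infty$ flow $\phi$ on a closed $5$-manifold and an ergodic measure $\mu$, equivalent to volume and with $h_\mu(\phi_1)>0$, such that
\begin{enumerate}[(1)]
\item $\underline h_\mu(\phi,x)=\overline h_\mu(\phi,x)=0$ for every $x\in G_\mu(\phi)$;
\item $h^{B*}_{top}(\phi,G_\mu(\phi))=0$.
\end{enumerate}
In particular, both equalities in \eqref{question} fail for this measure.
\end{theorem}

Thus the Brin--Katok formula from which Theorem \ref{old} was deduced is false for general flows, and Theorem \ref{generic} needs another argument. We use a covering theorem in which a reparametrization is recorded by how far it advances along the orbit of the center, measured by displacement instead of elapsed time.

Section \ref{two} contains the definitions and the results on maps that we quote. Section \ref{three} proves the covering theorem, and Section \ref{four} deduces Theorems \ref{subsets} and \ref{generic}. Sections \ref{five}, \ref{six} and \ref{seven} prove Theorems \ref{local}, \ref{var} and \ref{example}.

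\section{Preliminaries}\label{two}

\subsection{Bowen entropy for compact metric flows}

From now on we omit $\phi$ from the notation for balls. Following \cite{DFQ}, for $Z\subset X$, $s\ge0$, $N\in\mathbb N$ and $\epsilon>0$ let
$$\mathcal M^s_{N,\epsilon}(Z)=\inf\Big\{\sum_i e^{-st_i}:Z\subset\bigcup_iB(x_i,t_i,\epsilon),\ x_i\in X,\ t_i\ge N\Big\},$$
where the covers are finite or countable. This quantity does not decrease when $N$ increases or $\epsilon$ decreases. Put
$$\mathcal M^s(Z)=\sup_{N,\epsilon}\mathcal M^s_{N,\epsilon}(Z),\qquad h^B_{top}(\phi,Z)=\inf\{s\ge 0:\mathcal M^s(Z)=0\},$$
with $\inf\emptyset=\infty$. The same construction with transposed balls defines $h^{B*}_{top}(\phi,Z)$.

Taking $\alpha(s)=s$ shows that
\begin{equation}\label{trivial}
B_t(x,\epsilon)\subset B(x,t,\epsilon)\cap B^*(x,t,\epsilon).
\end{equation}
The set $\{(x,y):y\in B(x,t,\epsilon)\}$ is a union over $\alpha$ of open subsets of $X\times X$, hence is open. So the measure of each of the three kinds of balls is a Borel function of the center. All these balls shrink as $t$ grows, so local entropies can be computed along integer times.

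\subsection{Entropies of the time one map}

Let $D_n(x,\epsilon)=\{y:d(\phi_ix,\phi_iy)<\epsilon,\ i=0,\dots,n-1\}$. Using these balls in the definitions above gives $h^B_{top}(\phi_1,Z)$, the local entropies $\underline h_\mu(\phi_1,x)$, $\overline h_\mu(\phi_1,x)$, and their integrals $\underline h_\mu(\phi_1)$, $\overline h_\mu(\phi_1)$. See \cite{Pes} for the equivalence with Bowen's original definition.

We have $B_t(x,\delta)\subset D_{\lfloor t\rfloor}(x,\delta)$ for $t\ge1$. By uniform continuity, for each $\delta>0$ there is $\delta'>0$ with $D_n(x,\delta')\subset B_n(x,\delta)$ for all $x$ and $n\ge1$. Hence all these entropies of $\phi_1$ can be computed with the balls $B_t(x,\delta)$. In particular, if $\mathcal N^s_{N,\delta}$ and $\mathcal N^s$ are defined like $\mathcal M^s_{N,\delta}$ and $\mathcal M^s$ but with the balls $B_{t_i}(x_i,\delta)$, then
$$h^B_{top}(\phi_1,Z)=\inf\{s\ge0:\mathcal N^s(Z)=0\}.$$
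Moreover, \eqref{trivial} gives, for every $x$,
\begin{equation}\label{easy}
\begin{aligned}
\max\{\underline h_\mu(\phi,x),\underline h^*_\mu(\phi,x)\}&\le\underline h_\mu(\phi_1,x),\\
\max\{\overline h_\mu(\phi,x),\overline h^*_\mu(\phi,x)\}&\le\overline h_\mu(\phi_1,x).
\end{aligned}
\end{equation}

We quote the following theorems on continuous maps, stated for $\phi_1$.

\begin{theorem}[Bowen {\cite[Theorems 1 and 2]{Bow}}]\label{bowen}
\leavevmode
\begin{enumerate}[(1)]
\item If $\mu\in\mathcal M(X)$ is $\phi_1$-invariant and $\mu(Y)=1$, then $h_\mu(\phi_1)\le h^B_{top}(\phi_1,Y)$.
\item For $s\ge0$, let $QR(s)$ be the set of $x$ for which the sequence $\frac1n\sum_{i=0}^{n-1}\delta_{\phi_ix}$ has a limit point $\nu$ with $h_\nu(\phi_1)\le s$. Then $h^B_{top}(\phi_1,QR(s))\le s$.
\end{enumerate}
\end{theorem}

\begin{theorem}[Feng--Huang \cite{FH}]\label{fh}
For every non-empty compact $K\subset X$,
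$$h^B_{top}(\phi_1,K)=\sup\{\underline h_\mu(\phi_1):\mu\in\mathcal M(X),\ \mu(K)=1\}.$$
\end{theorem}

\begin{theorem}[Ma--Wen \cite{MW}]\label{mw}
Let $\mu\in\mathcal M(X)$ and $0<s<\infty$. If $\underline h_\mu(\phi_1,x)\ge s$ on a Borel set $E$ with $\mu(E)>0$, then $h^B_{top}(\phi_1,E)\ge s$.
\end{theorem}

\section{A covering theorem for reparametrization balls}\label{three}

All the positive results of this paper rest on the following statement.

\begin{theorem}\label{cover}
Let $(X,\phi)$ be any compact metric flow and let $\delta,\eta>0$. There is $\epsilon>0$ such that, for all $x\in X$ and $t\ge0$, the ball $B(x,t,\epsilon)$ is covered by at most $e^{\eta t}$ closed sets of $d_t$-diameter less than $\delta$.
\end{theorem}

The conclusion persists when $\epsilon$ is decreased. For fixed-point free flows, estimates of this kind are proved by recording a rounded value of $\alpha(s)-s$ at the multiples of a large time $L$. This block coding comes from the work of Thomas \cite{Th2} and of Sun and Vargas \cite{SV}. It is used in \cite{WCWL}, and an explicit covering lemma for fixed-point free flows appears in \cite[Section 4]{PRT}. We keep the blocks. With fixed points the increments of $\alpha(s)-s$ are unbounded, so we record different data.

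\begin{proof}
Put $\rho=\delta/9$, and choose $\theta>0$ such that
\begin{equation}\label{theta}
d(\phi_sz,z)<\rho\qquad\text{for all }z\in X,\ |s|\le\theta.
\end{equation}
Next choose an integer $q\ge1$ with
\begin{equation}\label{q}
(2q+1)(q+1)\le e^{\eta q\theta},
\end{equation}
and set $L=q\theta$. Finally choose $\epsilon\in(0,\rho)$ such that
\begin{equation}\label{eps}
d(z,z')<\epsilon\ \Longrightarrow\ d_L(z,z')<\rho.
\end{equation}

Fix $x\in X$ and $t\ge0$. We mark the orbit of $x$ each time it has moved a distance $3\rho$. Let $\tau_0=0$ and, as long as $\tau_j$ is finite, let
\begin{align*}
\tau_{j+1}&=\inf\{u>\tau_j:d(\phi_ux,\phi_{\tau_j}x)\ge3\rho\}\qquad(j\ge0),\\
\tau_{j-1}&=\sup\{u<\tau_j:d(\phi_ux,\phi_{\tau_j}x)\ge3\rho\}\qquad(j\le0),
\end{align*}
where $\inf\emptyset=+\infty$ and $\sup\emptyset=-\infty$. The finite $\tau_j$ are called \emph{markers}. By continuity, consecutive markers satisfy
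\begin{equation}\label{gap}
d(\phi_{\tau_j}x,\phi_{\tau_{j+1}}x)=3\rho,
\end{equation}
so they differ by more than $\theta$. Hence the intervals $I_j=\{u\in\mathbb R:\tau_j\le u<\tau_{j+1}\}$ form a partition of $\mathbb R$. On $\overline{I_j}$ the orbit stays within $3\rho$ of $\phi_{\tau_j}x$ if $j\ge0$, and of $\phi_{\tau_{j+1}}x$ if $j<0$. Thus
\begin{equation}\label{diam}
d(\phi_ux,\phi_{u'}x)\le6\rho\qquad\text{for }u,u'\in\overline{I_j}.
\end{equation}
Give each $u\in\mathbb R$ the label $c(u)=(j(u),i(u))$, where $u\in I_{j(u)}$ and
$$i(u)=\min\Big\{q,\Big\lfloor\frac{\tau_{j(u)+1}-u}{\theta}\Big\rfloor\Big\}\in\{0,1,\dots,q\}.$$
Here $i(u)=q$ if $\tau_{j(u)+1}=+\infty$.

\medskip
\noindent{\bf Claim 1.} \emph{If $c(u)=c(u')$, then $d_L(\phi_ux,\phi_{u'}x)\le6\rho$.}

Let $(j,i)$ be the common label. If $i<q$, then $|u-u'|<\theta$, and \eqref{theta} gives $d(\phi_{u+s}x,\phi_{u'+s}x)<\rho$ for all $s$. If $i=q$, then both $[u,u+L]$ and $[u',u'+L]$ lie in $\overline{I_j}$, and \eqref{diam} applies. This proves Claim 1.

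\medskip
For each $y\in B(x,t,\epsilon)$ choose $\alpha_y\in Rep[0,t]$ with $d(\phi_{\alpha_y(s)}x,\phi_sy)<\epsilon$ on $[0,t]$. Let $n=\lfloor t/L\rfloor$.

\medskip
\noindent{\bf Claim 2.} \emph{For $0\le k<n$ we have $|j(\alpha_y((k+1)L))-j(\alpha_y(kL))|\le q$.}

Let $J\subset[0,t]$ be an interval of length $\theta$. If the interval $\alpha_y(J)$ contained two markers, it would contain two consecutive ones, say $\alpha_y(s)$ and $\alpha_y(s')$ with $s,s'\in J$. Then \eqref{gap} and \eqref{theta} would give
$$3\rho=d(\phi_{\alpha_y(s)}x,\phi_{\alpha_y(s')}x)<2\epsilon+d(\phi_sy,\phi_{s'}y)<3\rho.$$
So $\alpha_y(J)$ contains at most one marker. Since $[kL,(k+1)L]$ is a union of $q$ such intervals $J$, its image contains at most $q$ markers. This image contains every point between $\alpha_y(kL)$ and $\alpha_y((k+1)L)$, and Claim 2 follows.

\medskip
Now define the \emph{code} of $y$ to be the sequence $\big(c(\alpha_y(kL))\big)_{k=0}^n$. Its first term is always $c(0)$. By Claim 2, each term leaves at most $(2q+1)(q+1)$ choices for the next one. By \eqref{q}, the number of codes is at most $e^{\eta Ln}\le e^{\eta t}$.

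Suppose $y$ and $y'$ have the same code. For $0\le k\le n$ put $u=\alpha_y(kL)$ and $u'=\alpha_{y'}(kL)$. By \eqref{eps} and Claim 1,
\begin{align*}
d_L(\phi_{kL}y,\phi_{kL}y')&\le d_L(\phi_{kL}y,\phi_ux)+d_L(\phi_ux,\phi_{u'}x)+d_L(\phi_{u'}x,\phi_{kL}y')\\
&<\rho+6\rho+\rho.
\end{align*}
As $t<(n+1)L$, we get $d_t(y,y')<8\rho$. The closure of the set of points with a given code therefore has $d_t$-diameter at most $8\rho<\delta$. These closures form the required cover.
\end{proof}

The proof uses only that $\alpha_y$ is continuous and vanishes at $0$. So Theorem \ref{cover}, and with it Theorems \ref{subsets} and \ref{generic}, remains true if reparametrizations are required to be increasing, or if they are not required to be injective.

\section{Proofs of Theorems \ref{subsets} and \ref{generic}}\label{four}

\begin{proof}[Proof of Theorem \ref{subsets}]
By \eqref{trivial}, $\mathcal M^s(Z)\le\mathcal N^s(Z)$ for all $s\ge0$. Hence $h^B_{top}(\phi,Z)\le h^B_{top}(\phi_1,Z)$.

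Conversely, fix $\delta,\eta>0$ and take $\epsilon$ from Theorem \ref{cover}. Let $\{B(x_i,t_i,\epsilon)\}$ be a finite or countable cover of $Z$ with all $t_i\ge N$. A non-empty set of $d_{t_i}$-diameter less than $\delta$ lies in the ball $B_{t_i}(y,\delta)$ about any of its points $y$. So $B(x_i,t_i,\epsilon)$ is covered by at most $e^{\eta t_i}$ such Bowen balls, and
$$\mathcal N^{s+\eta}_{N,\delta}(Z)\le\sum_ie^{\eta t_i}e^{-(s+\eta)t_i}=\sum_ie^{-st_i}.$$
Taking the infimum over covers gives
$$\mathcal N^{s+\eta}_{N,\delta}(Z)\le\mathcal M^s_{N,\epsilon}(Z)\le\mathcal M^s(Z).$$
Since $N$ and $\delta$ are arbitrary, $\mathcal N^{s+\eta}(Z)\le\mathcal M^s(Z)$. Hence $h^B_{top}(\phi_1,Z)\le h^B_{top}(\phi,Z)+\eta$ for every $\eta>0$.
\end{proof}

The passage from the flow to the time one map in the next proof is the averaging argument of \cite{PS,HTWZ}. We include it for completeness.

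\begin{proof}[Proof of Theorem \ref{generic}]
The inequality $h_\mu(\phi_1)\le h^B_{top}(\phi,Y)$ follows from Theorems \ref{bowen}(1) and \ref{subsets}.

For the other inequality we may assume $h_\mu(\phi_1)<\infty$. Let $x\in QG_\mu(\phi)$. There are integers $n_k\to\infty$ with $\frac1{n_k}\int_0^{n_k}\delta_{\phi_sx}\,ds\to\mu$. After passing to a subsequence, $\frac1{n_k}\sum_{i=0}^{n_k-1}\delta_{\phi_ix}$ converges to a $\phi_1$-invariant measure $\nu$. Testing this convergence on $\int_0^1f\circ\phi_s\,ds$, for continuous $f$, gives
$$\mu=\int_0^1\nu_s\,ds,\qquad\nu_s=(\phi_s)_*\nu.$$
The homeomorphism $\phi_s$ commutes with $\phi_1$, so $\nu_s$ is $\phi_1$-invariant and $h_{\nu_s}(\phi_1)=h_\nu(\phi_1)$. For a finite Borel partition $\xi$ put $\xi_n=\bigvee_{i=0}^{n-1}\phi_{-i}\xi$. Concavity and subadditivity give
$$\frac1nH_\mu(\xi_n)\ge\int_0^1\frac1nH_{\nu_s}(\xi_n)\,ds\ge\int_0^1h_{\nu_s}(\phi_1,\xi)\,ds.$$
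Let $n\to\infty$, and then let $\xi$ run through a refining sequence of partitions with diameters tending to $0$. Monotone convergence yields $h_\mu(\phi_1)\ge h_\nu(\phi_1)$. Thus $QG_\mu(\phi)\subset QR(h_\mu(\phi_1))$, and Theorems \ref{bowen}(2) and \ref{subsets} give $h^B_{top}(\phi,QG_\mu(\phi))\le h_\mu(\phi_1)$.

If $\mu$ is ergodic, then $G_\mu(\phi)$ has full measure by Birkhoff's theorem. Take $Y=G_\mu(\phi)$ and use $G_\mu(\phi)\subset QG_\mu(\phi)$.
\end{proof}

\section{Local entropies of Borel probability measures}\label{five}

Theorem \ref{local} follows from two lemmas. The first combines Theorem \ref{cover} with a standard device from dimension theory, namely integrating the reciprocal of the measure of a ball.

\begin{lemma}\label{ratio}
Let $\delta,\eta>0$, let $\epsilon$ be given by Theorem \ref{cover}, and let $\mu\in\mathcal M(X)$. For $\mu$-a.e.\ $x$ and all sufficiently large integers $n$,
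$$\mu(B^*(x,n,\epsilon))\le e^{2\eta n}\mu(B_n(x,\delta)).$$
\end{lemma}

\begin{proof}
The function $R_n(x)=\mu(B^*(x,n,\epsilon))/\mu(B_n(x,\delta))$ is well defined on the support of $\mu$. By Tonelli's theorem and the definition of $B^*$,
$$\int R_n\,d\mu=\int_X\int_{B(y,n,\epsilon)}\frac{d\mu(x)}{\mu(B_n(x,\delta))}\,d\mu(y).$$
Let $C$ be a closed set of $d_n$-diameter less than $\delta$. Then $C\subset B_n(x,\delta)$ for all $x\in C$, and so
$$\int_C\frac{d\mu(x)}{\mu(B_n(x,\delta))}\le1.$$
Each $B(y,n,\epsilon)$ is covered by at most $e^{\eta n}$ such sets, whence $\int R_n\,d\mu\le e^{\eta n}$. It follows that $\mu\{R_n>e^{2\eta n}\}\le e^{-\eta n}$, and the Borel--Cantelli lemma finishes the proof.
\end{proof}

The second lemma localizes Thomas's estimate \cite{Th1}, and the resulting near-symmetry of balls in \cite{DFQ}, to a single forward orbit.

\begin{lemma}\label{sym}
Suppose that the $\omega$-limit set of $x$ contains no fixed point. For every $\eta\in(0,1)$ there is $\epsilon_0>0$ such that
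$$B(x,t,\epsilon)\subset B^*(x,(1-\eta)t,\epsilon)\qquad\text{for all }t\ge1,\ 0<\epsilon<\epsilon_0.$$
Consequently $\underline h_\mu(\phi,x)\ge\underline h^*_\mu(\phi,x)$ and $\overline h_\mu(\phi,x)\ge\overline h^*_\mu(\phi,x)$ for every $\mu\in\mathcal M(X)$.
\end{lemma}

\begin{proof}
The compact set $Y=\overline{\{\phi_ux:u\ge0\}}$ contains no fixed point. There is $b\in(0,\eta/2)$ such that $\phi_bz\ne z$ for all $z\in Y$. Otherwise we could find $b_k\downarrow0$ and points $z_k\to z$ in $Y$ with $\phi_{b_k}z_k=z_k$. For any $s$ we would have $\phi_sz_k=\phi_{s_k}z_k$ with $0\le s_k<b_k$, so $\phi_sz=z$ in the limit, a contradiction. Therefore
$$c=\min_{z\in Y}\min\{d(\phi_bz,z),d(\phi_{-b}z,z)\}>0.$$
Choose $\epsilon_0\in(0,c/2)$ such that $d(z,z')<\epsilon_0$ implies $d_1(z,z')<c/2$.

Let $t\ge1$ and $\epsilon<\epsilon_0$, and let $y\in B(x,t,\epsilon)$ with reparametrization $\alpha$. Suppose $k\in[0,t]$ is an integer with $\alpha(k)\ge0$. For $0\le w\le\min\{1,t-k\}$ put
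$$e(w)=\alpha(k+w)-\alpha(k)-w,\qquad z_w=\phi_{\alpha(k)+w}x\in Y.$$
Both $z_w$ and $\phi_{e(w)}z_w=\phi_{\alpha(k+w)}x$ are at distance less than $c/2$ from $\phi_{k+w}y$. Hence $e(w)\ne\pm b$. Since $e$ is continuous and $e(0)=0$, we get $|e(w)|<b$. In particular $\alpha(k+1)\ge0$ if $k+1\le t$. Induction from $k=0$ gives
$$\alpha(t)\ge t-b(t+1)\ge(1-\eta)t.$$
So $\alpha^{-1}$ is defined on $[0,(1-\eta)t]$, and $d(\phi_{\alpha^{-1}(u)}y,\phi_ux)<\epsilon$ on this interval. This says that $x\in B(y,(1-\eta)t,\epsilon)$, which is the required inclusion.

The inclusion gives $\underline h_\mu(\phi,x)\ge(1-\eta)\underline h^*_\mu(\phi,x)$, and likewise for the upper entropies. Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Apply Lemma \ref{ratio} with $\delta=\eta=1/k$ for each integer $k\ge1$. Outside one null set we have, for all $k$,
$$\underline h^*_\mu(\phi,x)\ge\liminf_{n\to\infty}-\frac1n\log\mu(B_n(x,1/k))-\frac2k,$$
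and the same inequality holds with $\overline h^*_\mu$ and $\limsup$. Letting $k\to\infty$ and using \eqref{easy} proves (1). Part (2) follows from (1), Lemma \ref{sym} and \eqref{easy}. If there are no fixed points, integrating (2) gives \eqref{question}.
\end{proof}

\section{A variational principle and a Billingsley type theorem}\label{six}

By Theorem \ref{example}, $\underline h_\mu(\phi,x)$ can be smaller than $\underline h_\mu(\phi_1,x)$ almost everywhere. The loss disappears if one first discards a set of arbitrarily small measure.

\begin{lemma}\label{restrict}
Let $\mu\in\mathcal M(X)$ and $\gamma\in(0,1)$. There is a compact set $Y$ with $\mu(Y)>1-\gamma$ such that the measure $\mu_Y=\mu(\,\cdot\,\cap Y)/\mu(Y)$ satisfies
$$\underline h_{\mu_Y}(\phi,x)\ge\underline h_\mu(\phi_1,x)\qquad\text{for all }x\in Y.$$
\end{lemma}

\begin{proof}
For integers $k,n\ge1$ define the bounded Borel functions
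$$f_{k,n}(y)=\min\Big\{k,\ \inf_{m\in\mathbb N,\,m\ge n}-\frac1m\log\mu(B_m(y,1/k))\Big\},\qquad f_k=\lim_{n\to\infty}f_{k,n}.$$
Then $f_k(y)$ increases to $\underline h_\mu(\phi_1,y)$ as $k\to\infty$. By the theorems of Lusin and Egorov, there is a compact set $Y$ with $\mu(Y)>1-\gamma$ such that, for every $k$, the function $f_k|_Y$ is continuous and $f_{k,n}\to f_k$ uniformly on $Y$.

Fix $x\in Y$ and $k\ge1$. Take $\epsilon$ from Theorem \ref{cover} with $\delta=\eta=1/k$. Decrease it so that $f_k(y)>f_k(x)-1/k$ whenever $y\in Y$ and $d(x,y)<\epsilon$. The set $B(x,n,\epsilon)\cap Y$ is covered by at most $e^{n/k}$ balls $B_n(y,1/k)$ with centers $y\in B(x,n,\epsilon)\cap Y$. These centers satisfy $d(x,y)<\epsilon$, because reparametrizations vanish at $0$. So, for all large $n$, each of these balls has measure at most
$$e^{-nf_{k,n}(y)}\le e^{-n(f_k(x)-2/k)}.$$
Hence $\mu_Y(B(x,n,\epsilon))\le\mu(Y)^{-1}e^{-n(f_k(x)-3/k)}$ for large $n$, which gives $\underline h_{\mu_Y}(\phi,x)\ge f_k(x)-3/k$. Let $k\to\infty$.
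\end{proof}

\begin{proof}[Proof of Theorem \ref{var}]
(1) Denote the supremum in the statement by $S$. By \eqref{easy} and Theorems \ref{fh} and \ref{subsets}, $S\le h^B_{top}(\phi,K)$.

Conversely, let $\mu(K)=1$ and $\gamma\in(0,1)$, and take $Y$ from Lemma \ref{restrict}. Then $\mu_Y(K)=1$, and for every $M>0$,
$$S\ge\underline h_{\mu_Y}(\phi)\ge\int_Y\underline h_\mu(\phi_1,x)\,d\mu\ge\int_X\min\{M,\underline h_\mu(\phi_1,x)\}\,d\mu-M\gamma.$$
Letting $\gamma\to0$ and then $M\to\infty$ gives $S\ge\underline h_\mu(\phi_1)$. Theorems \ref{fh} and \ref{subsets} now yield $S\ge h^B_{top}(\phi,K)$.

(2) The lower bound follows from \eqref{easy} and Theorems \ref{mw} and \ref{subsets}. For the upper bound, fix $\delta,\eta>0$, take $\epsilon$ from Theorem \ref{cover}, and put
$$E_n=\{x\in E:\mu(B^*(x,n,\epsilon))\ge e^{-(s+\eta)n}\}.$$
By hypothesis, every point of $E$ lies in $E_n$ for infinitely many $n$. Let $P_n$ be a maximal subset of $E_n$ whose points are at mutual $d_n$-distance at least $\delta$. It is finite, and the balls $B_n(x,\delta)\subset B(x,n,\delta)$ with $x\in P_n$ cover $E_n$. By Theorem \ref{cover}, each $B(y,n,\epsilon)$ contains at most $e^{\eta n}$ points of $P_n$. Therefore
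$$\#P_n\,e^{-(s+\eta)n}\le\sum_{x\in P_n}\mu(B^*(x,n,\epsilon))=\int\#\big(P_n\cap B(y,n,\epsilon)\big)\,d\mu(y)\le e^{\eta n}.$$
Since $E\subset\bigcup_{n\ge N}E_n$ for every $N$, we obtain
$$\mathcal M^{s+3\eta}_{N,\delta}(E)\le\sum_{n\ge N}\#P_n\,e^{-(s+3\eta)n}\le\sum_{n\ge N}e^{-\eta n},$$
which tends to $0$ as $N\to\infty$. As $\delta$ is arbitrary, $\mathcal M^{s+3\eta}(E)=0$. Letting $\eta\to0$ gives $h^B_{top}(\phi,E)\le s$.
\end{proof}

By \eqref{easy}, the lower bound in (2) also holds with $\underline h_\mu$ in place of $\underline h^*_\mu$. By Lemma \ref{sym}, so does the upper bound when there are no fixed points. This recovers \cite[Theorem 1.4]{WCWL}.

\section{Proof of Theorem \ref{example}}\label{seven}

We slow down a suspension flow until it stops on a torus. Time changes of this kind were used by Ohno \cite{Oh} and by Sun, Young and Zhou \cite{SYZ} to study the entropy of equivalent flows. Here the torus is placed transversally to the unstable direction, so that every dense orbit is shadowed by an orbit that comes to rest.

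\medskip
\noindent{\bf The flow.} On $\mathbb T^4=\mathbb T^2\times\mathbb T^2$ let $A(a,b)=(2a+b,a+b)$. Put $\lambda=(3+\sqrt5)/2$ and $\kappa=\lambda-2\in(0,1)$. The automorphism $A$ is ergodic for Haar measure, with entropy $2\log\lambda$, and
$$A(v,\kappa v)=\lambda(v,\kappa v)\qquad\text{for }v\in\mathbb R^2.$$
Let $X=(\mathbb T^4\times[0,1])/\big((z,1)\sim(Az,0)\big)$, with any Riemannian distance $d$. Let $\psi$ be the suspension flow, generated by $\partial/\partial r$, where $r$ is the last coordinate. It preserves the volume $m=dz\,dr$. Set
$$F=\{(0,b,\tfrac12):b\in\mathbb T^2\}.$$
Choose a $C^\infty$ function $g:X\to[0,1]$ which vanishes exactly on $F$ and satisfies
$$g(a,b,r)=|a|^2+(r-\tfrac12)^2\qquad\text{for }|a|\le\tfrac14,\ |r-\tfrac12|\le\tfrac14.$$
Let $\phi$ be the flow of $g\,\partial/\partial r$. Its set of fixed points is $F$.

The function $|w|^{-2}$ is locally integrable on $\mathbb R^3$, so $I=\int g^{-1}dm$ is finite. Define $d\mu=I^{-1}g^{-1}dm$. Off the null set $\bigcup_u\psi_uF$, the map $(z,r)\mapsto\big(z,\int_0^r g(z,w)^{-1}dw\big)$ identifies $(\phi,\mu)$ with the special flow over $A$ and Haar measure under the roof $\int_0^1g(z,w)^{-1}dw$. This roof has integral $I$. Hence $\mu$ is invariant and ergodic, and Abramov's formula \cite{Ab} gives
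$$h_\mu(\phi_1)=\frac{2\log\lambda}{I}>0.$$

Write
$$d^\psi_T(x,y)=\max_{0\le u\le T}d(\psi_ux,\psi_uy),\qquad\ell_y(T)=\int_0^T\frac{du}{g(\psi_uy)}\in[0,\infty].$$

\medskip
\noindent{\bf Claim 3.} \emph{Suppose that $\psi_{[0,T]}x\cap F=\emptyset$, $y\notin F$, $d^\psi_T(x,y)<\epsilon$ and $\ell_y(T)\ge t$. Then $y\in B(x,t,\epsilon)$.}

Put $\sigma(s)=\int_0^sg(\phi_wy)\,dw$. Since $y$ is not fixed, $\sigma$ is strictly increasing. Also $\phi_sy=\psi_{\sigma(s)}y$ and $\ell_y(\sigma(s))=s$. So $\ell_y(T)\ge t$ forces $\sigma(t)\le T$. On $[0,T]$ the function $\ell_x$ is finite, continuous and strictly increasing, and $\phi_{\ell_x(u)}x=\psi_ux$. Hence $\alpha=\ell_x\circ\sigma$ belongs to $Rep[0,t]$, and
$$d(\phi_{\alpha(s)}x,\phi_sy)=d(\psi_{\sigma(s)}x,\psi_{\sigma(s)}y)<\epsilon\qquad(0\le s\le t).$$
This proves Claim 3.

\medskip
\noindent{\bf Claim 4.} \emph{Let $x\in G_\mu(\phi)$ and $\epsilon>0$. The forward $\psi$-orbit of $x$ misses $F$, and there are $T>1$ and $x'\notin F$ with $d^\psi_T(x,x')<\epsilon$ and $\psi_{T-1/2}x'\in F$.}

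Since $\mu$ has full support, the forward $\phi$-orbit of $x$ is dense. If the forward $\psi$-orbit met $F$, the forward $\phi$-orbit would lie in a compact segment of a $\psi$-orbit, which is impossible. Write $x=(z,r)$ with $0\le r<1$. Then $\{A^nz:n\ge1\}$ is dense in $\mathbb T^4$. So we can choose $n\ge1$ such that the first component of $A^nz\in\mathbb T^2\times\mathbb T^2$ is represented by a vector $v\in\mathbb R^2$ as short as we like. Put
$$z'=z-\lambda^{-n}(v,\kappa v),\qquad x'=(z',r),\qquad T=n+1-r.$$
For $0\le j\le n$, the point $A^jz'=A^jz-\lambda^{j-n}(v,\kappa v)$ is within $2|v|$ of $A^jz$. The quotient map $\mathbb T^4\times[0,1]\to X$ is uniformly continuous, so
$$d^\psi_T(x,x')<\min\{\epsilon,d(x,F)\}$$
once $|v|$ is small enough, regardless of $n$. In particular $x'\notin F$. The first component of $A^nz'$ is $0$, so $\psi_{T-1/2}x'=(A^nz',\frac12)\in F$. This proves Claim 4.

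\begin{proof}[Proof of Theorem \ref{example}]
(1) Fix $x\in G_\mu(\phi)$ and $\epsilon>0$. Take $T$ and $x'$ from Claim 4, and write $\psi_{T-1/2}x'=(0,b',\frac12)$. The set $U=\{y\notin F:d^\psi_T(x,y)<\epsilon\}$ is an open neighborhood of $x'$. Hence there is $c\in(0,\frac14)$ such that, for all $t>1/c$,
$$Q_t=\{(a,b,r):|a|<1/t,\ |b-b'|<c,\ |r-\tfrac12|<c\}\subset\psi_{T-1/2}U.$$
Suppose $\psi_{T-1/2}y=(a,b,r)\in Q_t$. Then $y\in U$, and the orbit segment $\psi_{[T-1,T]}y$ contains all the points $(a,b,w)$ with $|w-\frac12|\le1/t$. At these points $g\le2/t^2$, so
$$\ell_y(T)\ge\frac2t\cdot\frac{t^2}2=t.$$
By Claim 3, $\psi_{1/2-T}Q_t\subset B(x,t,\epsilon)$. Since $\mu\ge I^{-1}m$ and $\psi$ preserves $m$,
$$\mu(B(x,t,\epsilon))\ge\frac{m(Q_t)}I=\frac{2\pi^2c^3}{I\,t^2}\qquad(t>1/c).$$
This bound is polynomial in $t$, and $\epsilon$ was arbitrary. Thus $\underline h_\mu(\phi,x)=\overline h_\mu(\phi,x)=0$.

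It follows that $\underline h_\mu(\phi)=\overline h_\mu(\phi)=0$. On the other hand, the Brin--Katok theorem \cite{BK} for the non-atomic $\phi_1$-invariant measure $\mu$ of finite entropy states that $\underline h_\mu(\phi_1)=\overline h_\mu(\phi_1)=h_\mu(\phi_1)$. So both equalities in \eqref{question} fail.

(2) Fix $\epsilon>0$. For $x\in G_\mu(\phi)$ take $T$ and $x'$ from Claim 4. Then $\ell_{x'}(T)=\infty$, because $(w-\frac12)^{-2}$ is not integrable near $w=\frac12$. The set
$$W_x=\{y\in X:\psi_{[0,T]}y\cap F=\emptyset,\ d^\psi_T(y,x')<\epsilon\}$$
is an open neighborhood of $x$. By Claim 3, $x'\in B(y,t,\epsilon)$ for all $y\in W_x$ and all $t\ge0$. In other words, $W_x\subset B^*(x',t,\epsilon)$ for all $t\ge0$.

Countably many of the sets $W_x$ cover $G_\mu(\phi)$. So there are points $x_i'$ such that $G_\mu(\phi)\subset\bigcup_iB^*(x_i',t_i,\epsilon)$ for every choice of the times $t_i$. Given $s>0$ and $N$, we can choose $t_i\ge N$ so that $\sum_ie^{-st_i}$ is arbitrarily small. Since $\epsilon$ is arbitrary, $h^{B*}_{top}(\phi,G_\mu(\phi))=0$.
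\end{proof}

\end{document}
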